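\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{All possible types and cardinalities of minimal presentations\\ of numerical semigroups with embedding dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which pairs $(t,\eta)$ occur as the type and the cardinality of a minimal presentation of a numerical semigroup with embedding dimension four. They are the pairs of positive integers with $t+1\le\eta\le t+5$, with exactly ten exceptions. This gives the complete list of Betti sequences of monomial curves of embedding dimension four. In particular, it sharpens the bounds $t-11\le\eta\le4t+5$ of Chomicz and confirms his conjecture that $\eta\ge t+1$.
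\end{abstract}

\section{Introduction}

A \emph{numerical semigroup} is a submonoid $S$ of $\N=\{0,1,2,\dots\}$ with finite complement. It has a unique minimal generating set, whose size $e(S)$ is the \emph{embedding dimension}. The \emph{type} $t(S)$ counts the \emph{pseudo-Frobenius numbers}, that is, the integers $f\notin S$ with $f+(S\setminus\{0\})\subseteq S$. The minimal generators define a surjection $\N^{e(S)}\to S$, and a \emph{minimal presentation} is a minimal generating set of its kernel congruence. All minimal presentations have the same cardinality $\eta(S)$. See \cite{RGS} for background.

By Herzog's theorem \cite{Herzog}, the pairs $(t(S),\eta(S))$ that occur for $e(S)=3$ are $(1,2)$ and $(2,3)$. For $e(S)=4$ both invariants are unbounded \cite{Bres75a,FGH}, but type one is understood.

\begin{thm}\label{sym}
\textup{\cite{Bres75b}} If $e(S)=4$ and $S$ is symmetric, that is, $t(S)=1$, then $\eta(S)$ is $3$ or $5$.
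\end{thm}

For arbitrary type, Bresinsky \cite{Bres88} proved $\eta(S)\le9t(S)+4$, and Moscariello and Sammartano \cite[Problem 25]{MS} asked for a bound in the other direction. Chomicz recently obtained the following theorem and proposed the conjecture after it.

\begin{thm}
\textup{\cite[Theorem 1.4]{Chomicz}} If $e(S)=4$, then $t(S)-11\le\eta(S)\le4t(S)+5$.
\end{thm}

\begin{conj}\label{conj}
\textup{\cite[Section 5]{Chomicz}} If $e(S)=4$, then $\eta(S)\ge t(S)+1$.
\end{conj}

More is known for special classes. If the toric ideal of $S$ is generic in the sense of \cite{PS}, then $\eta(S)=t(S)+1\ge7$ \cite[Theorem 4.1]{OP}. For almost symmetric and nearly Gorenstein semigroups see \cite{HW,Zhang}, and for other families see the survey \cite{Stamate}.

Our main result is the analogue of Herzog's list in embedding dimension four.

\begin{thm}\label{main}
Let $t,\eta$ be positive integers. There is a numerical semigroup $S$ with $e(S)=4$, $t(S)=t$ and $\eta(S)=\eta$ if and only if
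$$t+1\le\eta\le t+5$$
and $(t,\eta)$ is none of
$$(1,2),\ (1,4),\ (1,6),\ (2,3),\ (2,6),\ (2,7),\ (3,8),\ (4,5),\ (5,6),\ (5,10).$$
\end{thm}

Thus the possible values of $\eta$ are as follows.
$$\begin{array}{c|c|c|c|c|c|c}
t&1&2&3&4&5&\ge6\\\hline
\eta&3,5&4,5&4,5,6,7&6,7,8,9&7,8,9&t+1,\dots,t+5
\end{array}$$
Over any field $K$, the Betti sequence of $K[S]$ over the polynomial ring in four variables is $(1,\eta,\eta+t-1,t)$; see \cite{Stamate,Zhang}. Theorem \ref{main} therefore lists all these sequences.

The paper has the following structure. Section \ref{s2} proves an exact formula for $\eta-t$, which gives the two inequalities. Section \ref{s3} studies the relations that control the terms of the formula. Section \ref{s4} excludes the ten pairs, and Section \ref{s5} realizes all the others. Section \ref{s6} collects some consequences.

\section{Counting divisor complexes}\label{s2}

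In this section we attach a simplicial complex to each integer and find linear relations among the numbers of complexes of each isomorphism type. The complexes are those of Campillo and Mariju\'an \cite{CM} and of Bruns and Herzog \cite{BH}. The outcome is Theorem \ref{formula}.

From now on $S=\langle d_1,d_2,d_3,d_4\rangle$ has embedding dimension four, $t=t(S)$, $\eta=\eta(S)$, $d=(d_1,\dots,d_4)$, and $e_1,\dots,e_4$ is the standard basis of $\Z^4$. When the letters $i,j,k,l$ occur together, they are distinct elements of $[4]=\{1,2,3,4\}$.

\subsection{Critical complexes}

A \emph{factorization} of $s$ is a vector $z\in\N^4$ with $z\cdot d=s$. A \emph{relation} is a vector $u\in\Z^4$ with $u\cdot d=0$; we write $u=u^+-u^-$ for its positive and negative parts. Let $c_i$ be the least positive integer such that $c_id_i$ has a factorization avoiding the index $i$. Then:
\begin{equation}\label{crit}
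\text{if $u_i$ is the only positive, or the only negative, coordinate of a relation, then }|u_i|\ge c_i.
\end{equation}

For $s\in\Z$ put
$$\Delta_s=\Big\{F\subseteq[4] : s-\sum_{i\in F}d_i\in S\Big\}.$$
The faces of $\Delta_s$ are the subsets of supports of factorizations of $s$. For $s\notin S$ the complex is void. An integer $f$ is pseudo-Frobenius exactly when $\Delta_{f+d_1+\dots+d_4}$ is the boundary of the tetrahedron. By \cite{Rosales}, $\eta$ is the sum over all nonzero $s\in S$ of the number of components of $\Delta_s$ minus one. We call the complexes $\Delta_{c_id_i}$ \emph{critical}.

\begin{lemma}\label{isolated}
The complex $\Delta_s$ is disconnected with $i$ as an isolated vertex if and only if $s=c_id_i$.
\end{lemma}

\begin{proof}
No factorization $z$ of $c_id_i$ has $0<z_i<c_i$, so $i$ is isolated in $\Delta_{c_id_i}$, which has other vertices. Conversely, let $s=md_i$ have a factorization avoiding $i$. Then $m\ge c_i$. If $m>c_i$, rewriting $c_id_i$ inside $md_i$ joins $i$ to another vertex.
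\end{proof}

\subsection{Runs and the formula}

Let $\Delta\setminus k$ consist of the faces of $\Delta$ not containing $k$, and let $\lk_k\Delta$ be the link of $k$. Then
$$\lk_k\Delta_s=\Delta_{s-d_k}\setminus k.$$
Along a residue class modulo $d_k$, the complexes $\Delta_s\setminus k$ therefore increase from the void complex to the full triangle. Let $\Gamma$ be a complex strictly between these two that occurs along the class. The members with $\Delta_s\setminus k=\Gamma$ form a finite progression $s_0,s_0+d_k,\dots,s_1$. We call it a \emph{run} in \emph{direction} $k$, which \emph{opens} at $s_0$ and \emph{closes} at $s_1+d_k$. So $s$ opens a run when $\Delta_s\setminus k=\Gamma\ne\lk_k\Delta_s$, and closes one when $\lk_k\Delta_s=\Gamma\ne\Delta_s\setminus k$.

We use five shapes of $\Gamma$:
\begin{center}
(0) $\{\emptyset\}$,\quad (1) two points,\quad (2) three points,\quad (3) a point and an edge,\quad (4) a hollow triangle.
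\end{center}
Let $\gamma_m(\Delta_s)$ be the number of runs of shape $(m)$ opened at $s$ minus the number closed at $s$. Each run opens once and closes once, so
\begin{equation}\label{balance}
\sum_{s\in\Z}\gamma_m(\Delta_s)=0\qquad(m=0,\dots,4).
\end{equation}

Up to relabelling there are thirty complexes on subsets of $[4]$. The void complex and the nine cones neither open nor close runs of these shapes. The other twenty are in Table \ref{types}. None of them both opens and closes runs of the same shape. In the last two columns,
$$\omega=\beta+\tfrac14(\gamma_0+\gamma_1-\gamma_3-\gamma_4),\qquad\omega'=2\omega-\gamma_1-\gamma_2,$$
where $\beta$ is the contribution to $\eta-t$. That is, $\beta$ is the number of components minus one for a disconnected complex, $-1$ for the sphere, and $0$ otherwise.

\begin{table}[ht]
\centering
$\begin{array}{ll|rrrrr|rr}
\text{type}&\text{facets}&\gamma_0&\gamma_1&\gamma_2&\gamma_3&\gamma_4&\omega&\omega'\\\hline
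\Delta_0&\emptyset&4&0&0&0&0&1&2\\
\ty{PP}&1,2&-2&2&0&0&0&1&0\\
\ty{PPP}&1,2,3&-3&3&1&0&0&2&0\\
\ty{PPPP}&1,2,3,4&-4&0&4&0&0&2&0\\
\ty{PE}&1,23&-1&2&0&1&0&1&0\\
\ty{PPE}&1,2,34&-2&0&2&2&0&1&0\\
\ty{PV}&1,23,24&-1&-1&1&2&0&0&0\\
\ty{PT}&1,234&-1&0&0&3&0&0&0\\
\ty{EE}&12,34&0&0&0&4&0&0&0\\
\ty{D}&123,14,24&0&-1&0&-2&1&0&1\\
\ty{K1}&123,14,24,34&0&0&-1&-3&3&0&1\\
\ty{K2}&123,124,34&0&0&0&-2&2&0&0\\
\text{sphere}&123,124,134,234&0&0&0&0&-4&0&0\\\hline
\text{path}&12,23,34&0&-2&0&2&0&-1&0\\
\text{triangle}&12,13,23&0&-3&0&0&1&-1&1\\
\text{square}&12,23,34,14&0&-4&0&0&0&-1&2\\
\text{point and triangle}&1,23,24,34&-1&-3&0&3&1&-1&1\\
\text{paw}&12,13,23,14&0&-2&-1&1&1&-1&1\\
\text{diamond}&12,13,14,23,24&0&-2&-2&0&2&-1&2\\
\text{complete graph}&\text{all six edges}&0&0&-4&0&4&-1&2
\end{array}$
\caption{The nonvoid complexes that are not cones.}\label{types}
\end{table}

Call $s$ a \emph{defect} if $\Delta_s$ has one of the last seven types, that is, if it is a graph containing a triangle or a path with three edges. Let $\delta$ be the number of defects. Write $\#\ty{PE}$ for the number of $s$ with $\Delta_s$ of type $\ty{PE}$, and similarly for other types. Put
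$$\nu=\#\ty{PP}+\#\ty{PE}+\#\ty{PPE}+2\,\#\ty{PPP}+2\,\#\ty{PPPP}.$$

\begin{thm}\label{formula}
We have
$$\eta-t-1=\nu-\delta=\frac12\sum_{s\ne0}\omega'(\Delta_s).$$
Hence $t+1\le\eta\le t+5$. Moreover, $\eta=t+5$ if and only if all four critical complexes have type $\ty{PE}$ and there is no defect.
\end{thm}

\begin{proof}
By \eqref{balance}, the sums of $\omega$ and $\omega'$ over all $s$ are $\eta-t$ and $2(\eta-t)$. The formula now follows from the table. The lower bound holds because $\omega'\ge0$. By Lemma \ref{isolated}, the disconnected complexes have four isolated vertices in total. A type counted in $\nu$ has weight at most its number of isolated vertices, with equality only for $\ty{PE}$. So $\nu\le4$, with equality exactly when $\#\ty{PE}=4$.
\end{proof}

\begin{ex}
For $S=\langle7,8,9,12\rangle$, the complexes $\Delta_{16},\Delta_{21}$ have type $\ty{PE}$ and $\Delta_{24},\Delta_{27}$ have type $\ty{PT}$. The only defect is $30=12+2\cdot9=9+3\cdot7=2\cdot7+2\cdot8$. Indeed $t=3$ and $\eta=5$.
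\end{ex}

A run of shape (1) will be called a \emph{track}. Its \emph{frame} is the triple formed by its two points and its direction. The table gives the following facts.

\begin{lemma}\label{frames}
Tracks open at complexes of type $\ty{PP}$, $\ty{PPP}$ or $\ty{PE}$, and close at defects or at complexes of type $\ty{PV}$ or $\ty D$. A complex of type $\ty D$ closes one track and opens a run of the hollow triangle on its frame. Each of the four hollow triangles is opened exactly $t$ times. In particular, at most $t$ tracks with a given frame close at type $\ty D$.
\end{lemma}

\begin{proof}
Runs of a hollow triangle close only at spheres, and each of the $t$ spheres closes one in each direction. The rest is read from the table.
\end{proof}

\section{Short relations}\label{s3}

This section supplies the tools for Section \ref{s4}. Subsection \ref{ss31} relates $\eta$ to relations with small coordinates, and Subsection \ref{ss32} locates the defects in the main case. The division of a presentation into critical relations and relations with two generators on each side goes back to Bresinsky \cite{Bres88}; see also \cite{KO,Chomicz}. The planar staircases $M_{kl}$ below are close to the stair cubes of \cite{Chomicz}.

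\subsection{Minimal short relations}\label{ss31}

A nonzero relation $u$ is \emph{short} if $|u_i|<c_i$ for all $i$. By \eqref{crit},
\begin{equation}\label{signs}
\text{every short relation has two positive and two negative coordinates.}
\end{equation}
Let $X_{kl}=X_{lk}$ be the finite set of short relations that are positive at $k$ and $l$, so that $X_{ij}=-X_{kl}$. The difference of two distinct elements $u,v\in X_{kl}$ is short. Hence they differ in every coordinate, and $u-v\in X_{kl}$ if $v_k\le u_k$ and $v_l\le u_l$. We use these facts without further comment.

An element of $X_{kl}$ is \emph{minimal} if it is not a sum of two elements of $X_{kl}$. Let $n_{kl}$ be the number of minimal elements, and put $n=n_{12}+n_{13}+n_{14}$. A subset of $X_{kl}$ is \emph{hereditary} if it contains $u,v\in X_{kl}$ whenever it contains $u+v$. Each element of a hereditary set is a sum of minimal relations from that set.

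\begin{lemma}\label{EE}
We have $\#\ty{EE}\ge n$, with equality if no complex has type $\ty{PP}$.
\end{lemma}

\begin{proof}
Let $u\in X_{12}$ be minimal. Suppose that $z\ne u^+$ is a factorization of $u^+\cdot d$ with $z_1>0$ or $z_2>0$, and put $v=u^+-z$. By \eqref{crit}, $v_1,v_2>0$. The nonzero relation $v-u$ is nonpositive at $1,2$ and at most $|u_3|,|u_4|$ at $3,4$. By \eqref{crit} again, it is positive at $3,4$. Thus $v$ and $u-v$ are short and lie in $X_{12}$, a contradiction. The same applies to $-u$. So $u^+,u^-$ are the only factorizations of $u^+\cdot d$, which proves the inequality.

Conversely, let $p,q$ be factorizations with supports $\{1,2\},\{3,4\}$ of an element of type $\ty{EE}$. If $p_1\ge c_1$, then every factorization of $c_1d_1$ is supported in $\{1,2\}$, so $\Delta_{c_1d_1}$ has type $\ty{PP}$. If this type is absent, then $p-q$ is short. It is minimal, since $p-q=v+v'$ in $X_{12}$ would give the factorization $v^++v'^-$ of full support.
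\end{proof}

Call $i$ \emph{flat} if $\Delta_{c_id_i}$ has type $\ty{PE}$. In that case let $j=\sigma(i)$ be the index that is not a vertex, and choose a relation
$$r_i=c_ie_i-a_{ik}e_k-a_{il}e_l,\qquad a_{ik},a_{il}>0.$$
The element $c_id_i$ opens two tracks with frame $\{i,k,l\}$. They have directions $k$ and $l$, and we denote them by $(i;k)$ and $(i;l)$.

\begin{lemma}\label{track}
Let $i$ be flat, $k\notin\{i,\sigma(i)\}$, and let $\Delta_{c_kd_k}$ have type $\ty{PE}$ or $\ty{PT}$. Then $a_{ik}<c_k$, and $(i;k)$ closes at $c_id_i+md_k$ for some $0<m\le c_k-a_{ik}$. If $k$ is flat and $\sigma(k)\ne i$, then $(i;k)$ and $(k;i)$ close at different elements.
\end{lemma}

\begin{proof}
Some factorization of $c_kd_k$ involves an index $x\notin\{k,l\}$. For $p\ge c_k$, the complex of $a_{il}d_l+pd_k$ then has the edge $\{l,x\}$. No member of the track has such an edge, which gives the first claim. If both tracks closed at $c_id_i+md_k=c_kd_k+m'd_i$, then $(c_k-m)d_k=(c_i-m')d_i$ with $0<c_k-m<c_k$, contrary to \eqref{crit}.
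\end{proof}

\subsection{Regular semigroups}\label{ss32}

Call $S$ \emph{regular} if every critical complex has type $\ty{PE}$ or $\ty{PT}$. We assume this throughout the subsection. By Lemma \ref{EE},
\begin{equation}\label{eta}
\eta=n+4.
\end{equation}
For flat $i$ the relation $r_i$ is unique, since two choices would differ by a short relation with a zero coordinate. So $c_id_i$ has exactly two factorizations.

\begin{lemma}\label{defects}
Every defect $s$ is of one of the following kinds.
\begin{enumerate}
\item[\textup{(a)}] $\Delta_s$ is a triangle, and its three vertices are flat with the same image under $\sigma$.
\item[\textup{(b)}] $\Delta_s$ is a square, $\sigma$ is a $4$-cycle, and $r_1+r_2+r_3+r_4=0$.
\item[\textup{(c)}] $\Delta_s$ is a path closing one track of $i$ and one of $j$, where $\sigma(i)=j$, $\sigma(j)=i$ and
$$s=\max(a_{ik},a_{jk})d_k+\max(a_{il},a_{jl})d_l.$$
\item[\textup{(d)}] $\Delta_s$ is a path closing $(i;k)$ and $(k;l)$, where $\sigma(k)=i$, $\sigma(i)=j$ and $s=c_kd_k+a_{il}d_l$.
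\end{enumerate}
\end{lemma}

\begin{proof}
No run of shape (2) opens, so none closes. The type ``point and triangle'' would be critical. Hence $\Delta_s$ is a triangle, a square or a path. Each vertex $k$ of degree two closes a track $(\pi(k);k)$. Here $\pi(k)$ is a flat neighbour of $k$, and $\sigma(\pi(k))$ is the index other than $k$ and its neighbours. By Lemma \ref{track}, we never have $\pi(\pi(k))=k$. With $i=\pi(k)$, the track gives two factorizations of $s$,
$$q_i=c_ie_i+me_k\qquad\text{and}\qquad q_i-r_i=(a_{ik}+m)e_k+a_{il}e_l,$$
whose entries are at most the corresponding $c$'s. By \eqref{crit}, two such factorizations with the same two-element support are equal.

On a triangle or a square, $\pi$ must be a rotation. For the triangle this gives (a). For the square it gives $\sigma=\pi$ and $q_i-r_i=q_{\pi^{-1}(i)}$; summing over $i$ gives (b).

Let the path have vertices $i,k,l,j$ in this order. After reversing it if necessary, $\pi(k)=i$, and $\pi(l)$ is $j$ or $k$. Equating the two factorizations supported on $\{k,l\}$ gives (c) or (d), respectively.
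\end{proof}

In cases (c) and (d) we say that the path is \emph{attached} to $\{i,j\}$ and to $\{k,i\}$, respectively. At most one path is attached to a given pair.

For a flat index $i$ with $\sigma(i)=j$, define
$$Y_{ik}=\{v\in X_{ik}:v_k<c_k-a_{ik}\},\qquad Z_{ik}=r_i-Y_{ik}.$$
The order of the subscripts matters here.

\begin{lemma}\label{YZ}
We have $X_{ij}=Z_{ik}\sqcup Z_{il}$ and
$$Z_{ik}=\{u\in X_{ij}:u_k<-a_{ik}\}=\{u\in X_{ij}:u_l>-a_{il}\}.$$
In particular, $r_i-u$ is short for every $u\in X_{ij}$. The sets $Y_{ik}$ and $Z_{ik}$ are hereditary.
\end{lemma}

\begin{proof}
For $u\in X_{ij}$, the relation $r_i-u$ is short, positive at $i$ and negative at $j$. By \eqref{signs}, it is positive at one of $k,l$ and negative at the other. If it is positive at $k$, it lies in $Y_{ik}$. Conversely, for $v\in Y_{ik}$, the relation $r_i-v$ is short and positive at $i,j$, and its $k$-th coordinate is below $-a_{ik}$. Heredity follows from the conditions $v_k<c_k-a_{ik}$ and $u_l>-a_{il}$.
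\end{proof}

Let $M_{kl}$ be the set of minimal vectors $p\in\N e_k+\N e_l$ such that $p\cdot d$ has another factorization. We order it by the $k$-th coordinate; the $l$-th coordinate gives the reverse order. Its ends are $c_ke_k$ and $c_le_l$. It contains $r_i^-$ whenever $i$ is flat and $\{i,\sigma(i)\}=[4]\setminus\{k,l\}$, because $c_id_i$ has only two factorizations. For any $p\in M_{kl}$, the other factorizations of $p\cdot d$ have support disjoint from that of $p$. So every remaining element has a complex of type $\ty{EE}$, and equals $u^+$ for some $u\in X_{kl}$.

We \emph{mark} the elements $r_i^-$ of $M_{kl}$. We also mark $c_ke_k$ if $k$ is flat with $\sigma(k)\ne l$, and symmetrically for $c_le_l$.

\begin{lemma}\label{marked}
Let $p,p'$ be consecutive marked elements of $M_{kl}$, with no element of $M_{kl}$ between them and $p_k>p'_k$. Then $p\cdot d$ opens a track in direction $l$, and $p'\cdot d$ opens one in direction $k$. These tracks do not both close at type $\ty D$.
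\end{lemma}

\begin{proof}
The tracks exist by the definition of marking. Suppose that the first closes at $s=p\cdot d+md_l$, of type $\ty D$. Then $s$ has a factorization $z$ with support $[4]\setminus\{l\}$. The positive part of $p+me_l-z$ dominates an element of $M_{kl}$ with $k$-th coordinate below $p_k$. Hence $p_l+m\ge p'_l$.

On the other hand, rewriting $p'$ inside $y=p_ke_k+p'_le_l$ gives an edge from $k$ to a vertex other than $l$. So the track has closed by $y\cdot d$, and $s=y\cdot d$. If the second track also closed at type $\ty D$, it too would close at $y\cdot d$. But a complex of type $\ty D$ closes only one track.
\end{proof}

If there is no defect, all tracks close at type $\ty D$. Between two marked elements there is then an unmarked one, which comes from a short relation. This proves the following.

\begin{cor}\label{sep}
Suppose that there is no defect, and let $\sigma(i)=j$.
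\begin{enumerate}
\item[\textup{(a)}] If $k$ is flat and $\sigma(k)\in\{i,j\}$, then $Z_{ik}\ne\emptyset$.
\item[\textup{(b)}] If $\sigma(j)=i$ and $a_{ik}<a_{jk}$, then $Z_{ik}\cap Z_{jl}\ne\emptyset$.
\end{enumerate}
\end{cor}

\section{The excluded pairs}\label{s4}

The pair $(1,4)$ is excluded by Theorem \ref{sym}. The other nine are excluded by Propositions \ref{plus1}, \ref{plus4} and \ref{count}, which concern $\eta-t=1$, $4$ and $5$, respectively.

\subsection{The case $\eta=t+1$}

\begin{prop}\label{plus1}
If $\eta=t+1$, then either $t=3$, or all critical complexes have type $\ty{PT}$ and $t\ge6$.
\end{prop}

\begin{proof}
By Theorem \ref{formula}, $\omega'(\Delta_s)=0$ for all $s\ne0$. No run of shape (2) can close, so none opens. Thus the critical complexes have type $\ty{PP}$, $\ty{PE}$ or $\ty{PT}$, and every track closes at a path.

First suppose that $\Delta_{c_1d_1}$ has type $\ty{PP}$, with $c_1d_1=c_2d_2$. Its track in direction $3$ closes at some $s=c_1d_1+md_3$. The path $\Delta_s$ has edges $13$, $23$ and $\{x,4\}$, where $x\in\{1,2\}$. Let $z$ be a factorization of $s$ with support $\{x,4\}$. We have $z_x<c_x$, since otherwise both $14$ and $24$ would be edges. Applying \eqref{crit} to $z-c_xe_x-me_3$ gives $z_4\ge c_4$. Rewriting $c_4d_4$ inside $z$ shows that its other factorizations are supported in $\{x,3\}$.

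If $c_4d_4=c_3d_3$, then $z_4=c_4$, as $\Delta_s$ is a graph. This gives $(c_x-z_x)d_x=(c_3-m)d_3$, contrary to \eqref{crit}. So $4$ is flat with edge $\{x,3\}$. Likewise $3$ is flat, with an edge containing $4$. There are now six tracks: two with points $\{1,2\}$, two with points $\{3,4\}$, and $(3;4)$, $(4;3)$. A path closes two tracks with complementary sets of points. So $(3;4)$ and $(4;3)$ close together, contrary to Lemma \ref{track}. Hence $S$ is regular.

Suppose that there are $f>0$ flat indices. Their $2f$ tracks close at $f$ paths, attached to distinct pairs $\{i,\sigma(i)\}$ of flat indices. So $\sigma$ maps flat indices to flat indices and has no $2$-cycle. Each flat index lies in exactly two of the pairs. Therefore $\sigma$ is a $3$-cycle or a $4$-cycle. For a $4$-cycle, the paths of Lemma \ref{defects}(d) close only the four tracks $(i;\sigma^{-1}(i))$, which is too few.

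So let $\sigma=(1\,2\,3)$. If there is a short relation, choose one, $u$, with least positive $u_4$. By symmetry we may assume $u\in X_{34}$. Then $r_1+u$ is short, with fourth coordinate $u_4-a_{14}$, so $u_4<a_{14}$. Now $c_3e_3+a_{14}e_4-u$ is a factorization of full support. This is impossible, because $c_3d_3+a_{14}d_4$ is the path attached to $\{3,1\}$. Thus $n=0$, $\eta=4$ and $t=3$.

Finally suppose that all critical complexes have type $\ty{PT}$. For each $i$ choose a relation $r_i=c_ie_i-\sum_{k\ne i}a_{ik}e_k$ with all $a_{ik}>0$. Then $a_{ik}<c_k$, since otherwise $i$ would not be isolated in $\Delta_{c_id_i}$. The positive part of $r_k+r_l$ shows that $M_{kl}$ has more than two elements. So every $X_{kl}$ is nonempty, and $\eta\ge7$. (For generic ideals this bound is in \cite{OP}.)
\end{proof}

\subsection{The case $\eta=t+4$}

\begin{prop}\label{plus4}
The pair $(t,\eta)=(2,6)$ does not occur.
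\end{prop}

\begin{proof}
Suppose that it does. By Theorem \ref{formula}, $(\nu,\delta)$ is $(4,1)$ or $(3,0)$.

\medskip\noindent\emph{Case 1: $(\nu,\delta)=(4,1)$.} All indices are flat, and $n=2$ by \eqref{eta}. Every track not closed by the defect closes at type $\ty D$. If the defect is a triangle, three tracks with the same frame close at type $\ty D$. The same happens if it is a path and $\sigma$ is not injective, because a path closes tracks with different frames. Both contradict Lemma \ref{frames}. So we may assume that $\sigma$ is $(1\,2)(3\,4)$ or $(1\,2\,3\,4)$. In both cases $r_1+r_3\in X_{13}$.

If $\sigma=(1\,2)(3\,4)$, the defect is a path, attached to $\{3,4\}$, say. By Lemma \ref{marked}, some element of $M_{34}$ lies between $r_1^-$ and $r_2^-$, so $X_{12}\ne\emptyset$. Also $r_1+r_4\in X_{14}$. Thus $n\ge3$.

If $\sigma=(1\,2\,3\,4)$ and the defect is a path, we may assume that it is attached to $\{2,3\}$. Lemma \ref{marked}, applied to $r_1^-$ and $c_4e_4$, gives $Z_{14}\ne\emptyset$. Hence $X_{12}$ and $X_{14}$ are nonempty, and again $n\ge3$.

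If the defect is a square, then $\sum r_i=0$. Suppose that $u\in X_{12}$ and $X_{14}=\emptyset$. By Lemma \ref{YZ}, $v=r_1-u\in Y_{13}$ and $r_3+u\in X_{13}$. Therefore
$$v_3<c_3-a_{13}=a_{43},\qquad -v_2=u_2<a_{32}=c_2-a_{42}.$$
These inequalities put $v+r_4$ in $X_{14}$, a contradiction. By cyclic symmetry, $X_{12}$ and $X_{14}$ are both nonempty or both empty. In the first case $n\ge3$. In the second, any two distinct elements of $X_{13}$ differ by an element of $\pm X_{13}$, so $n=1$.

\medskip\noindent\emph{Case 2: $(\nu,\delta)=(3,0)$.} The identities \eqref{balance} for $m=1,2,4$ give
$$\#\ty D=2\,\#\ty{PP}+3\,\#\ty{PPP}+2\,\#\ty{PE}-\#\ty{PV},\qquad
\#\ty{K1}=\#\ty{PPP}+2\,\#\ty{PPE}+\#\ty{PV},$$
$$\#\ty D+3\,\#\ty{K1}+2\,\#\ty{K2}=4t=8.$$
There are five possibilities for the critical complexes.
\begin{itemize}
\item One $\ty{PPE}$ and two $\ty{PE}$. Then $\#\ty D+3\,\#\ty{K1}=10>8$.
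\item One $\ty{PPP}$ and one $\ty{PE}$. The first opens three tracks with the same frame, contrary to Lemma \ref{frames}.
\item Three $\ty{PE}$ and one $\ty{PT}$. Then $\#\ty{K1}=0$ and $\#\ty{K2}=1$. The complexes of type $\ty D$ open each hollow triangle an even number of times, and the one of type $\ty{K2}$ opens two different ones. So some hollow triangle is opened an odd number of times, although $t=2$.
\item Three $\ty{PE}$ and one $\ty{PV}$. Then $\#\ty{K1}=1$ and $\#\ty{K2}=0$. The complexes of type $\ty D$ open all but one hollow triangle an even number of times, and the one of type $\ty{K1}$ opens three different ones. This gives the same contradiction.
\item One $\ty{PP}$ and two $\ty{PE}$. We treat this case now.
\end{itemize}
Let $p=c_1e_1-c_2e_2$ be the relation of type $\ty{PP}$. Its tracks have frames $\{1,2,3\}$ and $\{1,2,4\}$. By Lemma \ref{frames} we may assume
$$r_3=(0,-a_{32},c_3,-a_{34}),\qquad r_4=(-a_{41},0,-a_{43},c_4).$$
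All $a_{ik}<c_k$ here, by Lemma \ref{track} and because $c_1d_1=c_2d_2$. Hence $r_3+r_4\in X_{34}$. Also $n\le\#\ty{EE}=3$.

The track opened at $c_1d_1$ in direction $4$ closes at some $s=c_1d_1+md_4$. We have $m\le a_{34}$, since $c_2e_2+a_{34}e_4+r_3$ is a factorization involving $3$. The facets of $\Delta_s$ are $123,14,24$. Let $z$ be a factorization of $s$ with support $\{1,2,3\}$. By \eqref{crit}, $z_1<c_1$ and $z_2<c_2$. Also $z_3<c_3$, as $124$ is not a face. So $v=c_1e_1+me_4-z\in X_{14}$.

Clearly $X_{13}=p-X_{14}$. Thus $n_{12}=n_{13}=n_{14}=1$, and $X_{13},X_{14}$ lie on different lines through the origin. It follows that $X_{14}=\{v\}$ and $X_{13}=\{v'\}$, where $v'=p-v$. The relation $v'-r_3$ is short, and is nonnegative at $1$ and $4$. So it equals $v$, and $r_3=v'-v$. The symmetry $(1\,2)(3\,4)$ gives $r_4=v-v'$. Then $r_3+r_4=0$, which is false.
\end{proof}

\subsection{The case $\eta=t+5$}

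In this subsection $\eta=t+5$. Thus all indices are flat and there is no defect. We first determine $\sigma$, and then count the minimal short relations.

\begin{lemma}\label{reflect}
Suppose that $\sigma(k)=i$, $\sigma(i)=j$ and $a_{il}+a_{kl}\le c_l$. Then $Z_{ik}+r_k\subseteq Y_{ik}$, the map $u\mapsto r_i-r_k-u$ preserves the nonempty set $Z_{ik}$, and $a_{kl}<a_{il}$.
\end{lemma}

\begin{proof}
The set is nonempty by Corollary \ref{sep}. For $u\in Z_{ik}$, the coordinates of $u+r_k$ at $i,j,k,l$ lie in the intervals $(0,c_i)$, $(-c_j,c_j)$, $(0,c_k-a_{ik})$, $(-c_l,0)$. So $u+r_k\in Y_{ik}$ and $u'=r_i-r_k-u\in Z_{ik}$. Finally $a_{kl}-a_{il}=u_l+u'_l<0$.
\end{proof}

\begin{prop}\label{sigma}
The map $\sigma$ is a product of two disjoint transpositions.
\end{prop}

\begin{proof}
Suppose first that $\sigma=(1\,2\,3\,4)$. The relation $\sum r_i$ is zero or has coordinates of both signs. After a cyclic relabelling, its third coordinate is nonnegative and its fourth is nonpositive. That is,
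$$a_{13}+a_{43}\le c_3,\qquad a_{14}+a_{24}\ge c_4.$$
For $u\in Z_{14}$, Lemma \ref{reflect} gives $v=u+r_4\in Y_{14}$. As $r_1-v\in X_{12}$, we have $-a_{13}<v_3<0$. The relation $v+r_2$ is short by Lemma \ref{YZ}. Its third coordinate is $v_3$, and its fourth is $v_4-a_{24}<0$. So $v+r_2\in Z_{14}$. The finite nonempty set $Z_{14}$ is thus stable under adding $r_2+r_4\ne0$, which is absurd.

It remains to exclude noninjective $\sigma$. Let $\sigma(3)=\sigma(4)=1$. Applying \eqref{crit} to $r_3+r_4$ gives
\begin{equation}\label{big}
a_{32}+a_{42}\ge c_2.
\end{equation}
By symmetry we may assume that $\sigma(2)$ is $1$ or $3$.

\medskip\noindent\emph{Case 1: $\sigma(2)=1$.} By \eqref{big} and its analogues, $r_2+r_3+r_4$ has no positive coordinate, so it is zero. We may assume $\sigma(1)=2$. As $r_1^-,r_2^-$ are distinct elements of $M_{34}$, we may also assume $a_{13}<a_{23}$ and $a_{14}>a_{24}$. Then $a_{13}+a_{43}<c_3$, so Lemma \ref{reflect} gives $u,u'\in Z_{14}$ with $u+u'=r_1-r_4$.

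By Corollary \ref{sep} there is $y\in Z_{23}\subseteq Z_{13}$. Since $y_4>-a_{24}=a_{34}-c_4$, the relation $y+r_3$ is short and lies in $Y_{13}$. Hence $y'=r_1-r_3-y\in Z_{13}$.

The short relations $u-y$ and $u'-y'$ are positive at $3$ and negative at $4$. Their sum $r_3-r_4$ vanishes at $1$. So they are $v$ and $-v'$, in some order, with $v\in X_{13}$ and $v'\in X_{14}$. Put $x=v-r_3=v'-r_4$. This relation is short, and is negative at $3$ and $4$, so $x\in X_{12}$. Then $x-r_2\in X_{13}\cup X_{14}$ has the same first coordinate as $v$ and $v'$, so it equals one of them. This gives $r_2+r_3=0$ or $r_2+r_4=0$, both false.

\medskip\noindent\emph{Case 2: $\sigma(2)=3$.} The relation
$$q=r_2+r_3+r_4=(-a_{21},\ c_2-a_{32}-a_{42},\ c_3-a_{43},\ c_4-a_{24}-a_{34})$$
is short. By \eqref{big} it lies in $X_{34}$. So Lemma \ref{reflect} applies to
$$Z=Z_{32}=\{u\in X_{13}:u_4>-a_{34}\}.$$
This set is nonempty and stable under $u\mapsto u'=r_3-r_2-u$, and
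\begin{equation}\label{A}
a_{24}+a_{34}<c_4,\qquad a_{24}<a_{34}.
\end{equation}
For $u\in Z$ we have $u-r_3\in X_{14}$, so $u-r_3-r_4$ is short. It is positive at $1$, and at $2$ by \eqref{big}. Hence it is negative at $3$, that is, $u_3<c_3-a_{43}$. Now $u-q$ is negative at $2,3,4$, so $u_1+a_{21}\ge c_1$. Adding these inequalities for $u$ and $u'$ gives
\begin{equation}\label{B}
2a_{43}<c_3,\qquad3a_{21}\ge2c_1.
\end{equation}
We consider the three values of $\sigma(1)$.
\begin{itemize}
\item Let $\sigma(1)=3$. The relabelling $(1\,3)(2\,4)$ preserves $\sigma$ and turns the first inequality of \eqref{B} into $2a_{21}<c_1$. This contradicts the second.

\item Let $\sigma(1)=4$. The relation $r_1+r_2+r_3$ is short by \eqref{A}, and is positive at $1,3$. So $a_{12}+a_{32}>c_2$. For $u\in Z$, the relation $v=u-r_3\in X_{14}$ has $v_2>a_{32}-c_2>-a_{12}$. Thus $r_1-v\in X_{13}$. Its fourth coordinate is $-u_4-a_{34}>-a_{34}$, so it lies in $Z$. Hence $Z$ is stable under both $u\mapsto r_1+r_3-u$ and $u\mapsto r_3-r_2-u$. Their composite is translation by $r_1+r_2\ne0$, which is absurd.

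\item Let $\sigma(1)=2$. The sets $Z_{21}$ and $Y_{14}$ are nonempty by Corollary \ref{sep}. So the element $v\in X_{14}$ with least $v_4$ satisfies both $-v\in Z_{21}$ and $v\in Y_{14}$. Then $r_1-v\in X_{12}$ has first coordinate below $c_1-a_{21}$, so it lies in $Y_{21}$. Hence $r_2-r_1+v\in X_{23}$, and its fourth coordinate shows that $a_{14}<a_{24}$. By \eqref{A}, $a_{14}+a_{34}<c_4$. Lemma \ref{reflect} for $Z_{13}$ now gives $a_{34}<a_{14}<a_{24}$, contrary to \eqref{A}.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{count}
If $\eta=t+5$, then $t=4$ or $t\ge6$.
\end{prop}

\begin{proof}
By \eqref{eta} we must show that $n=5$ or $n\ge7$. Relabel so that $\sigma=(1\,2)(3\,4)$, $a_{13}<a_{23}$ and $a_{14}>a_{24}$. Put $X=X_{12}$. Then $X=Z_{14}\sqcup U\sqcup Z_{23}$, where
$$U=Z_{13}\cap Z_{24}=\{u\in X:a_{13}<-u_3<a_{23}\}=\{u\in X:a_{24}<-u_4<a_{14}\}.$$
The set $U$ is hereditary, is nonempty by Corollary \ref{sep}, and is stable under $u\mapsto r_1+r_2-u$. Symmetrically, let $V$ consist of the $u\in X$ with $u_1$ strictly between $a_{31}$ and $a_{41}$. It is hereditary, nonempty, and stable under $u\mapsto-r_3-r_4-u$. Note also that $r_i+r_k\in X_{ik}$ for $i\in\{1,2\}$ and $k\in\{3,4\}$.

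\medskip\noindent\emph{Step 1: if $n_{12}\le2$, then $U=V=X$.} By symmetry it suffices to show $U=X$, and for this to derive a contradiction from $Z_{14}\ne\emptyset$. In that case there are minimal relations $y\in U$ and $y'\in Z_{14}$, and every element of $X$ is a positive multiple of one of them. They are linearly independent. We have
$$r_1+r_2=py,\qquad-r_3-r_4=\alpha y+\beta y',$$
with $p\ge2$, $\alpha,\beta\in\N$ and $\alpha+\beta\ge2$.

Suppose that $\beta=0$. Then $(p-1)y\in U$ and $(\alpha-1)y\in V$ are short, while $py_1=c_1$ and $\alpha y_4=-c_4$. So $\alpha=p$ and $py=(c_1,c_2,-c_3,-c_4)$. Then $py-y'\in X$, although it is not a multiple of $y$ or $y'$.

Thus $\beta\ge1$. Since $|y'_4|>|y_4|$, we get $c_4\ge|y_4|+|y'_4|$. The short relation $v=(p-1)y-y'=r_1+r_2-y-y'$ satisfies
$$v_3<0<v_4\le c_4-a_{14}-a_{24}.$$
So $v\in Y_{i4}$ for $i=1$ or $i=2$, and $r_i-v=y+y'-r_{3-i}\in X$. Therefore $r_{3-i}$ equals $y'-my$ or $y-my'$ for some $m\ge0$. If $m=0$, it is short. If $m>0$, it is positive at $3$ or at $4$, since $|y_3|>|y'_3|$ and $|y'_4|>|y_4|$. Both are impossible.

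\medskip\noindent\emph{Step 2: $n_{13}\ge2$.} For $u\in U$, both $r_1-u$ and $u-r_2$ lie in $X_{13}$. If $n_{13}=1$, then $r_1-r_2$ and $r_1+r_3$ are multiples of one element of $X_{13}$. So is their difference $r_2+r_3\in X_{23}$, which is impossible.

\medskip\noindent\emph{Step 3: the case $a_{31}<a_{41}$.} Put $b=r_1+r_4$. We claim that $Y_{14}\cup Y_{41}$ is not contained in the line $\mathbb Rb$. Otherwise its elements have the form $\lambda b$ with $0<\lambda<1$. An element $r_1-\lambda b$ of $Z_{14}$ then has first coordinate above $a_{41}$, so $V\subseteq Z_{13}$.

Choose $u\in V$ with largest $u_1$. From $-r_3-r_4-u\in Z_{13}$ we get $-u_3<c_3-a_{13}$. So the short relation $-u-r_4$ lies in $Y_{13}$, and $u+b\in X$. By the choice of $u$, the first coordinate of $u+b$ exceeds $a_{41}$. Hence $u+b+r_4\in Y_{41}$, and $u+r_4=(\lambda-1)b$ with $\lambda<1$. The two sides have opposite signs at $3$, which proves the claim.

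It follows that $n_{14}\ge2$. Also $U=V=X$ fails, since it would make $Y_{14}$ and $Y_{41}$ empty. By Steps 1 and 2, $n\ge3+2+2$.

\medskip\noindent\emph{Step 4: the case $a_{31}>a_{41}$.} For $u\in V$, both $r_4+u$ and $-r_3-u$ lie in $X_{14}$. The argument of Step 2, applied to $r_4-r_3$ and $r_1+r_4$, gives $n_{14}\ge2$. So $n\ge7$ unless $n_{12}\le2$. In that case $U=V=X$, and
$$Y_{13}=r_1-X,\qquad Y_{41}=r_4+X,\qquad Y_{31}=Y_{14}=\emptyset.$$
An element of $X_{13}$ outside $Y_{13}\cup Y_{31}$ is at least $r_1+r_3$ in both positive coordinates. The relation $r_1+r_3$ is minimal, because a proper summand would lie in $Y_{31}$. So the minimal elements of $X_{13}$ are $r_1+r_3$ and those in $r_1-X$. Likewise, the minimal elements of $X_{14}$ are $r_1+r_4$ and those in $r_4+X$.

Thus $n-2$ is the total number of minimal relations in the three hereditary sets $X$, $r_1-X$ and $r_4+X$. If $|X|=1$, then $n=5$. Let $|X|\ge2$. If one of the three sets contains only one minimal relation, then all differences of elements of $X$ are multiples of it. Since the three sign patterns differ, this can happen for at most one of the sets. Hence $n\ge2+1+2+2=7$.
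\end{proof}

\section{Realizing the remaining pairs}\label{s5}

One family covers $\eta=9$ and all $\eta\ge11$. We describe it as a real lattice and then approximate it by lattices of relations. Varying linear forms while keeping finitely many signs is a familiar device from the work of B\'ar\'any and Scarf \cite{BS}. The twenty remaining pairs are given by explicit examples.

\subsection{A real model}

Fix $\kappa\in\{0,1\}$, an integer $N\ge\kappa+2$, and irrational numbers $0<\theta<1$ and $\mu>10N$. Put $H=2\mu+2+\kappa-N$. Let $\Lambda\subset\mathbb R^4$ have the basis
$$p=(0,\,N,\,-\mu-1,\,N-1-\kappa-\mu),\qquad v=(\theta,-\theta,-\mu,\mu),\qquad w=(1,-1,1,-1).$$
For $u=hp+xv+yw$ we have
\begin{equation}\label{h}
u_1+u_2=hN,\qquad u_3+u_4=-hH.
\end{equation}
Consider the vectors
\begin{align*}
\rho_1&=p+Nw=(N,\,0,\,N-1-\mu,\,-1-\kappa-\mu),\qquad\rho_2=p,\\
\rho_3&=-p-v-(N-1-\kappa)w=(1+\kappa-N-\theta,\,\theta-1-\kappa,\,H,\,0),\\
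\rho_4&=-p+v-w=(\theta-1,\,1-N-\theta,\,0,\,H).
\end{align*}
Write $m\mapsto m^*$ for the involution $(1\,2)(3\,4)$. By irrationality, the vectors of $\Lambda$ with $u_m=0$ are exactly the multiples of $\rho_{m^*}$. In this subsection, the words short and minimal and the sets $X_{kl}$ refer to $\Lambda$, with $(c_1,\dots,c_4)=(N,N,H,H)$.

\begin{lemma}\label{model}
\begin{enumerate}
\item[\textup{(a)}] If the only positive coordinate of $u\in\Lambda$ is $u_m\le c_m$, then $u=\rho_m$.
\item[\textup{(b)}] Up to sign, there are $2N+1+\kappa$ minimal short vectors.
\item[\textup{(c)}] The vector $A=p+w\in X_{12}$ satisfies $\rho_1-A,\ A-\rho_2\in X_{13}$ and $\rho_4+A,\ -\rho_3-A\in X_{14}$. Each of $\rho_1\pm\rho_2$ and $\rho_3\pm\rho_4$ is a sum of two short vectors with the same signs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m=1$; the other cases are alike. By \eqref{h}, $h\ge0$. If $h=0$, then $u_3=u_4=0$, so $u=0$. Thus $h\ge1$, and $u_1\le N$ forces $h=1$ and $u_2=0$.

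(b) A short vector has $|h|\le1$, and we may assume $h\ge0$. For $h=1$, shortness means $0<u_1<N$ and $-H<u_3<0$. The size of $\mu$ forces $|x|\le1$. For $x=-1$, the conditions $y-\theta>0$ and $y-1<0$ are incompatible. The other values give
$$p+yw\quad(1\le y<N),\qquad p+v+yw\quad(N-\kappa\le y<N).$$
These $N-1+\kappa$ vectors form $X_{12}$, and all are minimal.

For $h=0$ we may assume $x\ge0$, and shortness forces $x\le2$. For $x=0$ we get $yw$ with $0<|y|<N$. For $x=1$ we get $v+yw$ with $-N\le y<N$; it lies in $X_{14}$ if $y\ge0$ and in $-X_{13}$ otherwise. For $x=2$ we need $1\le N-1-\kappa\le y<N$, and then the vector is the sum of $v$ and $v+yw$. So the minimal elements of $X_{13}$ are $w$ and $w-v$, and those of $X_{14}$ are $v+yw$ for $0\le y<N$.

(c) The four vectors are $(N-1)w$, $w$, $v$ and $v+(N-2-\kappa)w$. Adding them in pairs decomposes $\rho_1-\rho_2$ and $\rho_4-\rho_3$. Finally, $\rho_1+\rho_2-A$ and $-\rho_3-\rho_4-A$ lie in $X_{12}$.
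\end{proof}

\subsection{Passing to semigroups}

\begin{prop}\label{family}
If $\eta=9$ or $\eta\ge11$, then every $t$ with $\eta-5\le t\le\eta-1$ occurs.
\end{prop}

\begin{proof}
Choose $N,\kappa$ with $\eta=2N+5+\kappa$, and a set $J\subseteq[4]$ with $|J|=\eta-t-1$. Identify $\Lambda$ with $\Z^3$ through $(h,x,y)$, and let $\ell_1,\dots,\ell_4$ be the four coordinate forms. Fix a small $\varepsilon>0$. Let $C_m$ be the cone of linear forms that have a positive multiple within $\varepsilon$ of $\ell_m$, and whose value at $\rho_{m^*}$ is zero if $m^*\in J$ and negative otherwise. This cone is nonempty and open in a rational subspace, so it contains an integer form $\xi_m$.

We first find integer forms $\lambda_m\in C_m$ that generate the dual group of $\Z^3$. Start with
$$\lambda_1=y,\qquad\lambda_2=x,\qquad\lambda_3=h+x,\qquad\lambda_4=h+y-(N-\kappa)x.$$
They generate the dual group, any three are independent, and $\lambda_m(\rho_{m^*})=0$. For $m=1,2,3,4$ in turn, replace $\lambda_m$ by $\lambda_m+qg\xi_m$. Here $g$ is the absolute determinant of the other three forms, and $q$ is a large integer. Since $g\xi_m$ is an integer combination of those three, the group generated does not change. For large $q$, the new form lies in $C_m$ and any three forms remain independent.

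The image of $\lambda=(\lambda_1,\dots,\lambda_4)$ is a direct summand of $\Z^4$ of rank three. So it is the lattice of relations of a primitive vector $d$. By \eqref{h}, the $\ell_m$ have a unique linear dependence up to scaling, and its coefficients are positive. For small $\varepsilon$ we may therefore take $d$ positive. Let $S=\langle d_1,\dots,d_4\rangle$.

The region $\{\ell_m\le\ell_m(\rho_m)\text{ for all }m\}$ is a compact simplex. For small $\varepsilon$, it contains all lattice points of the corresponding simplex for $\lambda$. On its finitely many lattice points, all strict inequalities comparing coordinates with $0$, with the bounds, or with the same coordinate of another such point persist. A point with a zero coordinate is a multiple of some $\rho_m$, whose new signs we have prescribed. By Lemma \ref{model}(a), $\lambda(\rho_m)$ is therefore the only relation whose sole positive coordinate is the $m$-th and is at most $\lambda_m(\rho_m)$. Short vectors of $\Lambda$ stay short, so all $c_m\ge2$ and $e(S)=4$. The semigroup $S$ is regular, its set of flat indices is $J$, and $\sigma(m)=m^*$ for $m\in J$.

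A short relation of $S$ that was not short in $\Lambda$ had $|u_m|=c_m$ for some $m$. So it was $\pm(\rho_m+a\rho_{m^*})$ for an integer $a$. The $m^*$-th coordinate gives $|a|\le1$, and $a\ne0$ because $\lambda(\rho_m)$ is not short. By Lemma \ref{model}(c), such a relation is not minimal. Its $m$-th coordinate is too large for it to be a summand of an old short vector. The minimal short relations are thus unchanged, and $\eta(S)=2N+5+\kappa$ by \eqref{eta}.

By Lemma \ref{defects}, a defect of $S$ would be a path of kind (c). By Lemma \ref{model}(c), the coordinates of $\lambda(A)$ are strictly smaller in absolute value than the maxima defining that element. So it has a factorization of full support, and is not a defect. Theorem \ref{formula} now gives $\eta(S)-t(S)-1=|J|$.
\end{proof}

The pairs allowed by Theorem \ref{main} with $\eta\le8$ or $\eta=10$ are realized in Table \ref{examples}. Each line is a finite computation. To make it easy to check, we list the pseudo-Frobenius numbers and the degrees of a minimal presentation. Several of the semigroups are known. For instance, $\langle20,24,25,31\rangle$ is from \cite{PS}, $\langle18,21,23,26\rangle$ appears in \cite{HW}, and $\langle12,13,16,17\rangle$ and $\langle20,21,25,26\rangle$ belong to Arslan's family \cite{Arslan}.

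\begin{table}[ht]
\centering\footnotesize
$\begin{array}{c|l|l|l}
(t,\eta)&\text{generators}&\text{pseudo-Frobenius numbers}&\text{degrees of a minimal presentation}\\\hline
(1,3)&8,9,10,12&23&18,20,24\\
(2,4)&6,7,8,10&9,11&14,16,18,20\\
(3,4)&7,9,10,11&12,13,15&18,20,21,33\\
(1,5)&5,6,7,8&9&12,13,14,15,16\\
(2,5)&5,6,7,9&4,8&12,14,15,16,18\\
(3,5)&7,8,9,12&10,11,13&16,21,24,26,27\\
(3,6)&4,5,6,7&1,2,3&10,11,12,12,13,14\\
(4,6)&12,13,15,20&23,29,31,34&39,40,45,48,50,56\\
(3,7)&18,21,23,26&31,66,97&44,72,75,78,105,110,115\\
(4,7)&13,15,16,20&27,34,37,38&45,46,48,52,55,56,60\\
(5,7)&20,21,24,35&67,71,73,74,78&80,83,84,90,96,105,112\\
(6,7)&20,24,25,31&61,66,67,77,78,83&75,80,93,96,110,112,122\\
(4,8)&13,14,17,19&25,29,35,37&45,47,51,52,53,55,56,57\\
(5,8)&12,13,16,17&20,21,27,31,35&29,48,49,50,51,52,56,60\\
(6,8)&23,25,30,36&67,77,87,88,93,104&96,105,108,115,120,122,125,136\\
(7,8)&36,42,47,49&139,149,184,195,200,201,207&168,180,183,192,224,235,238,245\\
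(6,10)&31,38,42,47&129,130,148,159,175,181&131,156,183,188,199,202,208,210,217,228\\
(7,10)&20,21,25,26&55,56,57,64,69,74,79&46,100,101,102,103,104,105,110,115,120\\
(8,10)&50,53,55,68&207,251,285,287,290,293,298,302&218,259,265,310,322,325,330,350,356,408\\
(9,10)&54,68,73,79&297,329,335,354,369,375,379,386,398&298,345,362,378,395,419,428,438,462,476
\end{array}$
\caption{The pairs with $\eta\le8$ or $\eta=10$.}\label{examples}
\end{table}

\begin{proof}[Proof of Theorem \ref{main}]
The inequalities hold by Theorem \ref{formula}. Proposition \ref{plus1} excludes $(1,2)$, $(2,3)$, $(4,5)$ and $(5,6)$. Theorem \ref{sym} excludes $(1,4)$, and Proposition \ref{plus4} excludes $(2,6)$. Proposition \ref{count} excludes $(1,6)$, $(2,7)$, $(3,8)$ and $(5,10)$. All other pairs occur, by Proposition \ref{family} and Table \ref{examples}.
\end{proof}

\section{Closing remarks}\label{s6}

Theorem \ref{main} proves Conjecture \ref{conj}. The proofs also describe when each bound is attained.

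\begin{cor}
Let $e(S)=4$.
\begin{enumerate}
\item[\textup{(a)}] We have $\eta=t+1$ if and only if $(t,\eta)=(3,4)$ or every $c_id_i$ has a factorization involving all three other generators.
\item[\textup{(b)}] We have $\eta=t+5$ if and only if all indices are flat, $\sigma$ is a product of two disjoint transpositions, and for each transposition $(i\,j)$ the element $\max(a_{ik},a_{jk})d_k+\max(a_{il},a_{jl})d_l$ has a factorization of full support.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), use Proposition \ref{plus1}, and note that $\nu=0$ forces $\eta=t+1$ by Theorem \ref{formula}. In (b), the conditions are necessary by Proposition \ref{sigma} and Corollary \ref{sep}(b). They are sufficient by Lemma \ref{defects} and Theorem \ref{formula}.
\end{proof}

\begin{ex}
The semigroup $\langle20,27,28,31\rangle$ attains the upper bound with the least possible type. Its pseudo-Frobenius numbers are $63,73,92,97$, and a minimal presentation has degrees $82,87,108,111,112,116,120,121,124$.
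\end{ex}

\begin{remark}
Zhang \cite{Zhang} proved that a nearly Gorenstein, not almost symmetric semigroup with $e(S)=4$ and $t(S)=2$ has $\eta(S)\in\{4,5\}$. By Theorem \ref{main}, this holds for every semigroup with $e(S)=4$ and $t(S)=2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arslan} F. Arslan, Cohen--Macaulayness of tangent cones, \emph{Proc. Amer. Math. Soc.} 128 (2000), 2243--2251.

\bibitem{BS} I. B\'ar\'any and H. Scarf, Matrices with identical sets of neighbors, \emph{Math. Oper. Res.} 23 (1998), 863--873.

\bibitem{Bres75a} H. Bresinsky, On prime ideals with generic zero $x_i=t^{n_i}$, \emph{Proc. Amer. Math. Soc.} 47 (1975), 329--332.

\bibitem{Bres75b} H. Bresinsky, Symmetric semigroups of integers generated by 4 elements, \emph{Manuscripta Math.} 17 (1975), 205--219.

\bibitem{Bres88} H. Bresinsky, Binomial generating sets for monomial curves, with applications in $\mathbb A^4$, \emph{Rend. Sem. Mat. Univ. Politec. Torino} 46 (1988), 353--370.

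\bibitem{BH} W. Bruns and J. Herzog, Semigroup rings and simplicial complexes, \emph{J. Pure Appl. Algebra} 122 (1997), 185--208.

\bibitem{CM} A. Campillo and C. Mariju\'an, Higher order relations for a numerical semigroup, \emph{S\'em. Th\'eor. Nombres Bordeaux} 3 (1991), 249--260.

\bibitem{Chomicz} K. Chomicz, The type and cardinality of minimal presentations of numerical semigroups with embedding dimension four, arXiv:2609.04000.

\bibitem{FGH} R. Fr\"oberg, C. Gottlieb and R. H\"aggkvist, On numerical semigroups, \emph{Semigroup Forum} 35 (1987), 63--83.

\bibitem{Herzog} J. Herzog, Generators and relations of abelian semigroups and semigroup rings, \emph{Manuscripta Math.} 3 (1970), 175--193.

\bibitem{HW} J. Herzog and K. Watanabe, Almost symmetric numerical semigroups, \emph{Semigroup Forum} 98 (2019), 589--630.

\bibitem{KO} A. Katsabekis and I. Ojeda, An indispensable classification of monomial curves in $\mathbb A^4(\Bbbk)$, \emph{Pacific J. Math.} 268 (2014), 95--116.

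\bibitem{MS} A. Moscariello and A. Sammartano, Open problems on relations of numerical semigroups, in \emph{Recent Progress in Ring and Factorization Theory}, Springer, 2025, 365--380.

\bibitem{OP} I. Ojeda and P. Pis\'on-Casares, On the hull resolution of an affine monomial curve, \emph{J. Pure Appl. Algebra} 192 (2004), 53--67.

\bibitem{PS} I. Peeva and B. Sturmfels, Generic lattice ideals, \emph{J. Amer. Math. Soc.} 11 (1998), 363--373.

\bibitem{Rosales} J. C. Rosales, An algorithmic method to compute a minimal relation for any numerical semigroup, \emph{Internat. J. Algebra Comput.} 6 (1996), 441--455.

\bibitem{RGS} J. C. Rosales and P. A. Garc\'ia-S\'anchez, \emph{Numerical Semigroups}, Springer, 2009.

\bibitem{Stamate} D. I. Stamate, Betti numbers for numerical semigroup rings, in \emph{Multigraded Algebra and Applications}, Springer, 2018, 133--157.

\bibitem{Zhang} Z.-L. Zhang, Betti sequences of four-generated non-almost-symmetric nearly Gorenstein numerical semigroup rings, arXiv:2611.05788.

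\end{thebibliography}

\end{document}
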